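\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}{\partial_\infty}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}{\setminus}
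\newcommand{\sub}{\subset}

\begin{document}

\title{Doubling M\"obius structures and the inverse problem of M\"obius geometry
in pinched negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the cross-ratios of any compact doubling metric space are realized exactly
at infinity of a convex domain in a finite dimensional Hadamard manifold of pinched
negative curvature. This solves the inverse problem of M\"obius geometry for such domains,
and for $\CAT(\ka)$ spaces of bounded growth, when the constant $\ka<0$ is not prescribed.
Compact metric spaces of finite Nagata dimension are realized at infinity of proper
$\CAT(\ka)$ spaces. For every strictly monotone M\"obius structure on the circle we
construct an equivariant filling of constant negative curvature.
\end{abstract}

\section{Introduction}
\label{sect:introduction}

A {\em M\"obius structure} on a set $X$ is what remains of a semi-metric when only its
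cross-ratios are remembered. Every $\CAT(\ka)$ space $Y$ with $\ka<0$ induces such a structure
on its boundary at infinity $\di Y$, through the semi-metrics $e^{-(x|y)_o}$, $o\in Y$.

The {\em inverse problem} of M\"obius geometry is to recognize the structures
induced by hyperbolic spaces, and to construct a space, called a {\em filling}, from its
structure at infinity. Buyalo posed it in \cite{Bu18} and studied it on the circle. In
\cite{Bu19a} he associated a proper geodesic space with each {\em strictly monotone} structure
(see sect.~\ref{sect:circle}). In \cite{Bu19b} he proved that this space is a Gromov hyperbolic
filling, assuming in addition an Increment axiom and the bound $\al\ge\sqrt2-1$ on the
monotonicity constant. Gromov hyperbolic fillings are now known in great generality, see
Miao and Schroeder \cite{MS12} and Biswas \cite{Bi21}. These constructions give no upper curvature
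bound. The fillings of \cite{Bi21}, for example, are injective metric spaces.

For spaces of negative curvature the question goes back to Foertsch and Schroeder \cite{FS11}.
They proved that the boundary of a $\CAT(-1)$ space satisfies the Ptolemy inequality, and showed
by an example with six points that this condition is not sufficient. Exact realization
theorems are known for special targets: rank one symmetric spaces \cite{BS14}, trees
\cite{BeS17}, and real or complex hyperbolic spaces of any dimension, where the answer is given
in terms of kernels \cite{DS26}, \cite{RS26}. For a general doubling space, the theorem of Bonk and
Schramm \cite{BoS00} gives a convex subset of a rescaled real hyperbolic space, but it
recovers the cross-ratios only up to a bounded factor.

We show that variable curvature removes this error. Our main result is the following.

\begin{thm}\label{thm:main}
For a M\"obius structure $M$ on a set $X$ the following are equivalent.
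\begin{itemize}
\item[(a)] There are $d\in M$ and $t>0$ such that $(X,d^t)$ is a compact doubling metric space.
\item[(b)] $M$ is induced by a proper $\CAT(\ka)$ space, for some $\ka<0$, which has bounded
growth at some scale.
\item[(c)] $M$ is induced by a closed convex domain in a finite dimensional Hadamard manifold
with a $C^2$ metric of pinched negative curvature.
\end{itemize}
Moreover, given an integer $r\ge2$ and a number $\La>r^2$, the metric in (c) can be chosen of
class $C^r$ with sectional curvatures $\La\ka\le K\le\ka<0$. The dimension and $\ka$ depend only
on $r$, $\La$, $t$ and the doubling constant of $d^t$.
\end{thm}

Thus, up to scale, the cross-ratios at infinity of pinched Hadamard manifolds obey no
restriction except the triangle inequality and doubling. The theorem applies to every compact
subset of a finite dimensional normed space or of a Carnot group. It also applies to the boundary
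of every nonelementary hyperbolic group, with the invariant M\"obius structure given by a Green
metric \cite{NS16}. The pinching constant does not depend on $X$.

If the filling is not required to be a manifold, then doubling can be weakened.

\begin{thm}\label{thm:hilbert}
Let $(X,d)$ be a compact metric space such that $(X,d^t)$ admits a bi-Lipschitz embedding into
a Hilbert space for some $0<t\le1$. Then the M\"obius structure of $d$ is induced by a proper
$\CAT(\ka)$ space for some $\ka<0$.
\end{thm}

This covers all compact spaces of finite Nagata dimension, in particular all ptolemaic monotone
structures on the circle (Remark~\ref{rem:nagata}). Some assumption on $X$ is necessary
(Remark~\ref{rem:necessary}).

We do not determine the best $\ka$ in these theorems, and we do not know whether $r=\infty$ is
possible. The fillings depend on choices, and in general they cannot be made equivariant
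(Remark~\ref{rem:equivariance}). For the structures of \cite{Bu19a}, however, there is a canonical
filling of negative curvature. Neither the Increment axiom nor a lower bound on $\al$ is needed.

\begin{thm}\label{thm:circle}
Let $M$ be a strictly monotone M\"obius structure on the circle with monotonicity constant
$0<\al<1$. Then $M$ is induced by a proper closed convex subset $Y$ of the infinite dimensional
real hyperbolic space of curvature $-\al^2/4$, and every M\"obius automorphism of $M$ extends to
a unique isometry of $Y$.
\end{thm}

Let us describe the proof of Theorem~\ref{thm:main}. As in \cite{BoS00}, we first place a
snowflake of $X$ in the boundary $\R^N$ of a real hyperbolic space $H$. This can be done almost
isometrically, and it remains to change the length of each line $xy$, $x,y\in X$, by a prescribed
small amount $E_{xy}$. We would like to prescribe a new metric along each line separately and
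to apply Whitney's extension theorem. To control curvature, the data on two lines at distance
$\De$ must agree to second order in $\De$, whereas $E_{xy}$ is merely Lipschitz. Nor can the
error be avoided by a better embedding, since infinite snowflakes do not embed isometrically
into $\R^N$, see \cite{LRW18}.

We therefore pull the lines apart. They are lifted to $H\times V$, where $V$ is a Euclidean
space, so that lines at a small distance $\De$ get lifts at distance at least of order $\De^a$,
with $a<1/r$. Lipschitz data then become flat of order $1/a$. The past and the future of a line
are recorded in orthogonal subspaces of $V$. Because of this, each lift is a gradient line of an
explicit function, and hence a geodesic of known length for an explicit metric. The dimension $N$
is chosen after the required accuracy, so all estimates have to be independent of dimension.

\section{M\"obius structures}
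\label{sect:moebius}

\subsection{Basic notions}
\label{subsect:basics}

All sets $X$ have at least four points. By a {\em semi-metric} we mean a symmetric function $d$ on
$X^2$ which is zero on the diagonal and positive elsewhere. One point $\om$ is allowed to be at
infinite distance from all the others. Two semi-metrics belong to the same M\"obius structure
if their cross-ratios $d(x,y)d(x',y')/(d(x,y')d(x',y))$ agree. For finite semi-metrics this means
that their ratio has the form $\la(x)\la(y)$. A semi-metric is {\em ptolemaic} if
$$d(x,y)d(x',y')\le d(x,x')d(y,y')+d(x,y')d(x',y)$$
for all 4-tuples. The square root of any metric is ptolemaic \cite{FS11}. A metric space is
{\em doubling} if every ball is covered by a bounded number of balls of half the radius.

Let $Y$ be a $\CAT(-t^2)$ space, $t>0$, and $o\in Y$. The Gromov product
$(x|y)_o=\frac12(|xo|+|yo|-|xy|)$ extends continuously to $\di Y$, and $e^{-t(x|y)_o}$ is a metric
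there \cite{Bo95}. The {\em induced} M\"obius structure is that of $e^{-(x|y)_o}$. If the
distances in $Y$ are multiplied by $s$, then its cross-ratios are raised to the power $s$.
By continuity of the Gromov product, a semi-metric $\rho$ on $\di Y$ belongs to the induced
structure as soon as there are points $m_x^h\in Y$, with $m_x^h\to x$ as $h\to0$, and numbers
$B_h(x)$ such that for any fixed $x\neq y$
\begin{equation}\label{eq:criterion}
|m_x^hm_y^h|=2\ln\rho(x,y)+B_h(x)+B_h(y)+o(1).
\end{equation}

A space has {\em bounded growth at some scale} if for some $R>R'>0$ every ball of radius $R$ is
covered by a bounded number of balls of radius $R'$. The boundary of a geodesic hyperbolic space
with this property is doubling in any visual metric \cite[Theorem~9.2]{BoS00}.

The usual comparison theorems hold for Riemannian metrics of class $C^2$, by approximation.

\subsection{Lines in the upper half-space}
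\label{subsect:halfspace}

Let $H=\{p=(\xi,h):\xi\in\R^N,\ h>0\}$, with the hyperbolic metric $g_H=(d\xi^2+dh^2)/h^2$ and
distance $|pq|$. Euclidean distances are written as $|p-q|$, and $x\in\R^N$ is identified with $(x,0)$.
Throughout the paper, tensors are measured by their supremum on unit vectors. In this subsection
the constants $C,c>0$ are absolute, $C_k$ depends only on $k$, and $\R^N$ may be replaced by a
Hilbert space.

The Busemann function $b_x(p)=\ln(|p-x|^2/h)$ satisfies $\nabla^2b_x=g_H-db_x\otimes db_x$. In the
orthonormal frame $h\partial_i$, the unit vector $-\nabla b_x$ pointing from $p$ to $x$ is
$$\nu_p(x)=(0,1)-2h\frac{p-x}{|p-x|^2}.$$
It is a $4$-Lipschitz function of $p\in H$. The visual metric at $p$ is
\begin{equation}\label{eq:visual}
\rho_p(x,x')=e^{-(x|x')_p}=\tfrac12|\nu_p(x)-\nu_p(x')|=\frac{h|x-x'|}{|p-x||p-x'|}.
\end{equation}
For $x\neq y$ put $R=|x-y|/2$ and $n=(y-x)/|y-x|$. The line from $x$ to $y$ is
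$$\ga_{xy}(s)=\Big(\frac{x+y}2+R\tanh s\cdot n,\ \frac R{\cosh s}\Big).$$
Its point nearest to $p$ has the parameter $s_{xy}(p)=\frac12(b_x(p)-b_y(p))$, and
\begin{equation}\label{eq:parallelism}
\tanh\dist(p,\ga_{xy})=\tfrac12|\nu_p(x)+\nu_p(y)|=\sqrt{1-\rho_p(x,y)^2}.
\end{equation}

Let $Z\sub\R^N$ be compact. Its closed convex hull $Y_Z\sub H$ is proper and $\di Y_Z=Z$. Indeed, in
the Klein model the closed convex hull of a compact subset $Z$ of the unit sphere is compact,
and any other point of the sphere is strictly separated from $Z$ by a hyperplane.

We put $\Om=\{z=(x,y,s):x,y\in Z,\ x\neq y,\ s\in\R\}$ and
$$p(z)=\ga_{xy}(s),\qquad \nu(z)=\nu_{p(z)}(y)=\Big(\frac n{\cosh s},-\tanh s\Big).$$
The space $\Om$ carries the flow $z_t=(x,y,s+t)$ and the involution $\bar z=(y,x,-s)$. For
$z=(x,y,s)$ and $z'=(x',y',s')$ we write $p=p(z)$, $p'=p(z')$, and define
$$\De=\De(z,z')=\sqrt{\rho_p(x,x')^2+\rho_p(y,y')^2},\qquad D=D(z,z')=\De+|pp'|.$$
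Since $\nu_p(x)=-\nu_p(y)$, we have
\begin{equation}\label{eq:thales}
\rho_p(x,\cdot)^2+\rho_p(y,\cdot)^2=1.
\end{equation}
Hence $\De(z,z')^2+\De(z,\bar z')^2=2$. Replacing $z'$ by $\bar z'$, we can always arrange that $\De\le1$.

\begin{lem}\label{lem:lines}
For any $z,z'\in\Om$ the following holds.
\begin{itemize}
\item[(1)] $|\nu(z)-\nu(z')|\le CD$, and $|p(z_t)p(z_t')|\le CD$ for $|t|\le1$.
\item[(2)] If $D\le c$, then either $|s|,|s'|>1$, or
$$|s|\le2,\qquad|s-s'|\le CD,\qquad|x-x'|+|y-y'|\le C\De|x-y|.$$
\item[(3)] If $\De\le1/2$, then $z''=(x',y',s_{x'y'}(p))$ satisfies $D(z,z'')\le3\De$.
\item[(4)] For $k\ge1$ we have $|\nabla^ks_{xy}|\le C_k$ on $H$, and
$|\nabla^k(s_{xy}-s_{x'y'})(p)|\le C_k\De$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Compare the ray from $p$ to $y$ with the ray from $p$ to $y'$, and the latter with the ray from
$p'$ to $y'$. Use that $\nu_p(y')$ is Lipschitz in $p$ and that the distance between asymptotic rays
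does not increase. For $t<0$ use $x,x'$ instead.

(2) By (1), $|\tanh s-\tanh s'|\le CD$. Thus $|s|>2$ implies $|s'|>1$, while $|s|\le2$ implies
$|s-s'|\le CD$. In the second case $h$, $|p-x|$ and $|p-y|$ are comparable with $|x-y|$, and the last
estimate follows from (\ref{eq:visual}).

(3) By (\ref{eq:parallelism}), $\tanh|p\,p(z'')|\le\rho_p(x,x')+\rho_p(y,y')\le\sqrt2\De$. Hence
$|p\,p(z'')|\le2\De$.

(4) The tensor $\nabla^kb_x$ is a universal polynomial in $g_H$ and $db_x$, and
$|db_x-db_{x'}|=2\rho_p(x,x')$ at $p$.
\end{proof}

The next lemma says that lines with ends in an almost isometric image of a snowflake can come
close to each other only at a small angle.

\begin{lem}\label{lem:coarse_separation}
Let $0\le\de\le1$, and assume that for all $x,y,x',y'\in Z$
\begin{equation}\label{eq:square_ptolemy}
|x-y|^2|x'-y'|^2\le e^\de\big(|x-x'|^2|y-y'|^2+|x-y'|^2|x'-y|^2\big).
\end{equation}
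Then $\De^2\le2|pp'|^2+4\de$ for all $z,z'\in\Om$ with $\De\le1$.
\end{lem}

\begin{proof}
Put $t_1=\rho_p(x,x')^2$ and $t_2=\rho_p(y,y')^2$, so that $t_1+t_2=\De^2\le1$. By (\ref{eq:visual}),
inequality (\ref{eq:square_ptolemy}) also holds for $\rho_p$. Together with (\ref{eq:parallelism})
and (\ref{eq:thales}) it gives
$$1-|pp'|^2\le\rho_p(x',y')^2\le e^\de\big(t_1t_2+(1-t_1)(1-t_2)\big)\le e^\de(1-\De^2/2).$$
The right hand side is at most $1-\De^2/2+2\de$.
\end{proof}

\section{Two embeddings}
\label{sect:embeddings}

Both constructions of this section use Assouad's device \cite{As83} of assigning the same
coordinates to scales that are far apart. They are built from the following map.

\begin{lem}\label{lem:gauss}
Given $N$ and $B>0$, there is a $1$-Lipschitz map $\psi$ from $\R^N$ to the unit sphere of a finite
dimensional Euclidean space such that
$$\big|\ip{\psi(\xi)}{\psi(\xi')}-e^{-|\xi-\xi'|^2/2}\big|\le1/B\quad\text{whenever }|\xi-\xi'|\le B.$$
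\end{lem}

\begin{proof}
Let $\Theta$ be the sum of $k$ independent uniform random vectors in $\{\pm1\}^N$, divided by $\sqrt k$.
Regard $\psi(\xi)=e^{i\ip\Theta\xi}$ as a vector in the $L^2$ space of a finite probability space, with
the real inner product. The covariance of $\Theta$ is the identity, so $\psi$ is $1$-Lipschitz. The
inner product in question is $\prod_j\cos^k((\xi_j-\xi_j')/\sqrt k)$. As $k\to\infty$, it converges to the
Gaussian locally uniformly in $\xi-\xi'$.
\end{proof}

\subsection{Almost isometric snowflakes}
\label{subsect:snowflakes}

The following variant of Assouad's theorem is in the spirit of Kahane's quasi-helices
\cite{Ka81}. We include a proof for completeness.

\begin{lem}\label{lem:snowflake}
Let $(X,d)$ be a doubling metric space and $\de>0$. There are $0<\ep\le1/4$ and $N$, depending
only on $\de$ and the doubling constant, and a map $f:X\to\R^N$ with
$$e^{-\de}d(x,y)^\ep\le|f(x)-f(y)|\le e^\de d(x,y)^\ep.$$
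\end{lem}

\begin{proof}
By \cite{As83} there is an $L$-bi-Lipschitz embedding $f_0:(X,d^{1/2})\to\R^{N_0}$, where $L$ and $N_0$
depend only on the doubling constant. Let $\be=2\ep$, let $\mu=2i+1$ be an odd integer, and let
$\ee_k$, $k\in\Z/\mu\Z$, be orthonormal. Take $\psi$ on $\R^{N_0}$ from Lemma~\ref{lem:gauss} and put
$$f_1(\xi)=\sum_{k\in\Z}e^{\be k}\big(\psi(e^{-k}\xi)-\psi(0)\big)\otimes\ee_k,\qquad
G(t)=\sum_{k\in\Z}2e^{2\be k}\big(1-e^{-e^{-2k}t^2/2}\big).$$
The function $G$ increases and $G(et)=e^{2\be}G(t)$. Hence $G(t)/(G(1)t^{2\be})\in[e^{-2\be},e^{2\be}]$.

Let $t=|\xi-\xi'|\in[e^j,e^{j+1})$. The $k$th term of $f_1(\xi)-f_1(\xi')$ has norm at most
$e^{\be k}\min\{2,e^{-k}t\}$. So the terms with $|k-j|>i$ contribute $o(1)t^\be$ as $i\to\infty$. The
terms with $|k-j|\le i$ are mutually orthogonal. For $B\ge e^{i+1}$, their squared norms differ from the
respective terms of $G(t)$ by at most $2e^{2\be k}/B$. Taking first $i$ and then $B$ large, we make
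$|f_1(\xi)-f_1(\xi')|^2/G(t)$ as close to $1$ as we wish, uniformly in $\xi\neq\xi'$. If
$\be(1+\ln L)<\de$, then $f=G(1)^{-1/2}f_1\circ f_0$ is as required.
\end{proof}

\subsection{Separation of rays}
\label{subsect:rays}

Fix $0<a<1/2$ and a smooth function $\Phi$ on $\R$ such that $0\le\Phi(t)\le e^{-at}$, $\Phi(t)=0$ for
$t\le0$, and $\Phi(t)=e^{-at}$ for $t\ge1$.

\begin{lem}\label{lem:rays}
There is $c=c(a)>0$ with the following property. For every $N$ there is a $5$-Lipschitz map $\Psi$
from $H$ to the unit sphere of a finite dimensional Euclidean space $U$ such that the map
$$u(p,y)=\int_0^\infty\Phi(t)\Psi(\ga(t))\,dt,$$
where $\ga$ is the unit speed ray from $p$ to $y$, satisfies
$|u(p,y)-u(p,y')|\ge c\,\rho_p(y,y')^a$ for all $p\in H$ and $y,y'\in\R^N$.
\end{lem}

\begin{proof}
Let $L\ge2$ be a large number, which will depend only on $a$. Take an integer $\mu\ge4L+2$ and
orthonormal vectors $\ee_k$, $k\in\Z/\mu\Z$. Let $\chi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\chi(t)=0$
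otherwise. We put
$$\Psi(\xi,h)=\sum_{k\in\Z}\chi(\ln h-k)\,\psi(e^{-k}\xi)\otimes\ee_k.$$
Then $|\Psi|=1$, and the Lipschitz constant of $\Psi$ is at most $\pi/2+e<5$.

Let $p=(\xi,h)$, $q=(\xi',h')$ and $|pq|\le4L$. By the choice of $\mu$, only terms with the same $k$
contribute to $\ip{\Psi(p)}{\Psi(q)}$, and their weights have sum at most $1$. For such $k$ we have
$h,h'\in[e^{k-1},e^{k+1}]$. The identity $|\xi-\xi'|^2=2hh'(\cosh|pq|-1)-(h-h')^2$ shows that
$e^{-2k}|\xi-\xi'|^2$ lies between $C^{-1}e^{|pq|}-C$ and $Ce^{4L}$, with an absolute $C$. So for large $L$,
and $B$ large in terms of $L$,
\begin{equation}\label{eq:orthogonal}
\begin{aligned}
\ip{\Psi(p)}{\Psi(q)}&\ge-e^{-2L}&&\text{if }|pq|\le4L,\\
\ip{\Psi(p)}{\Psi(q)}&\le e^{-2L}&&\text{if }L\le|pq|\le4L.
\end{aligned}
\end{equation}

Now let $\ga,\ga'$ be the rays from $p$ to $y\neq y'$, and write $\rho_p(y,y')=e^{-T}$. Since
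$\sinh(|\ga(t)\ga'(t)|/2)=e^{-T}\sinh t$, we have $|\ga(t)\ga'(t)|\le e^{t-T}$. Put $q=\ga(T+L)$. Then
$|q\ga'(t)|\ge L$ for all $t\ge0$. For $t\le T$ this is the triangle inequality, and for $t\ge T$ it follows
from $(q|\ga'(t))_p\le T$. If $|t-T|\le2L$, then both $\ga(t)$ and $\ga'(t)$ are within $4L$ of $q$.

We estimate $\ip{u(p,y)-u(p,y')}{\Psi(q)}$ from below. For $|t-T-L|\le1/5$ we have
$\ip{\Psi(\ga(t))}{\Psi(q)}\ge1/2$, and this contributes at least $\frac16e^{-a(T+L)}$. For the remaining
contributions we use the Lipschitz bound when $t<T-2L$, (\ref{eq:orthogonal}) when $|t-T|\le2L$, and
$|\Psi|=1$ when $t>T+2L$. The total loss is at most
$$5\int_{-\infty}^{T-2L}e^{t-T-at}dt+2e^{-2L}\int_{T-2L}^\infty e^{-at}dt+2\int_{T+2L}^\infty e^{-at}dt
\le\Big(10+\frac4a\Big)e^{-a(T+2L)}.$$
We take $L$ with $(10+4/a)e^{-aL}\le1/12$ and put $c=e^{-aL}/12$.
\end{proof}

\section{Extension of jets}
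\label{sect:jets}

The constants in Whitney's extension theorem \cite{Wh34} depend on the dimension. To control
second derivatives we combine it with a theorem of Wells \cite{We73}, see also \cite{AGM18}.
It states the following. Let $S$ be a subset of a Hilbert space, and let a function $f$ and a vector
field $G$ on $S$ satisfy
$$|f(m)-f(m')-\ip{G(m')}{m-m'}|\le L|m-m'|^2,\qquad|G(m)-G(m')|\le L|m-m'|.$$
Then $(f,G)$ is the $1$-jet on $S$ of a function on the whole space whose gradient is $CL$-Lipschitz,
with an absolute constant $C$.

Let $V$ be a Euclidean space. In this section and the next one, derivatives and distances on
$H\times V$ refer to the product metric $g_H+g_V$, unless another metric is named. We write
$\|F\|_2\le\eta$ if $|F|\le\eta$, $|\nabla F|\le\eta$, and the derivative of $F$ along every unit speed geodesic is
$\eta$-Lipschitz. For $F\in C^2$ the last condition means that $|\nabla^2F|\le\eta$.

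\begin{lem}\label{lem:extension}
Let $\cT$ be the product of $H$ and a closed ball of $V$, and let $S\sub\cT$. Suppose that for each
$m\in S$ a smooth function $F_m$ near $\cT$ is given, and that for all $m,m'\in S$, at distance $\ell$,
\begin{itemize}
\item[(E1)] $\|F_m\|_2\le\eta$ on $\cT$;
\item[(E2)] $|\nabla^k(F_m-F_{m'})(m)|\le\eta\ell^{2-k}$ for $k=0,1$.
\end{itemize}
Then there is a function $F$ on $H\times V$ which vanishes outside the $1/2$-neighborhood of $S$,
has the same $1$-jet as $F_m$ at each $m\in S$, and satisfies $\|F\|_2\le C\eta$ with an absolute
constant $C$. This also holds in infinite dimension.

Suppose in addition that the dimension is finite, that the sets $S_i=S\cap\{|\ln h-i|\le1\}$,
$i\in\Z$, are compact, and that for an integer $r\ge2$ and some $t>r$, $C_*<\infty$
\begin{itemize}
\item[(E3)] $|\nabla^kF_m|\le C_*$ on $\cT$ for $k\le r+1$, and $|\nabla^k(F_m-F_{m'})(m)|\le C_*\ell^t$ for $k\le r$.
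\end{itemize}
Then $F$ can be chosen of class $C^r$, with $C$ still absolute.
\end{lem}

\begin{proof}
It suffices to construct such a function for each $S_i$ in place of $S$, and to glue these
functions by a partition of unity in the variable $\ln h$. Applying a dilation of $H$, we assume that
$i=0$. On the slab $|\ln h|\le2$ the product metric and the Euclidean one are uniformly
equivalent, and the difference of their connections is bounded by an absolute constant. So we
can work with Euclidean distances and derivatives, provided that the function is supported close to $S_0$.

The intersection of the slab with $\cT$ is Euclidean convex. By (E1), (E2) and Taylor's formula for
$F_{m'}$, the jet $(F_m(m),\nabla F_m(m))$ on $S_0$ satisfies the assumptions of Wells' theorem with
$L=C\eta$. Let $G_1$ be its extension.

For $\varrho>0$ we apply the same theorem to the jet equal to $(1,0)$ where $\dist(\cdot,S_0)\le\varrho$,
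and to $(0,0)$ where $\dist(\cdot,S_0)\ge2\varrho$. We obtain a cutoff function $\chi_\varrho$ whose derivatives
of order $k\le2$ are at most $C\varrho^{-k}$, the second one in the Lipschitz sense. In finite dimension
we mollify it, so that it is smooth, equals $1$ near $S_0$, and vanishes outside the
$3\varrho$-neighborhood of $S_0$. For a small absolute $c$, the function $\chi_cG_1$ proves the first assertion.

By (E3) and Taylor's formula, the $r$-jets of $F_m$ at $m\in S_0$ satisfy Whitney's compatibility
conditions. Hence they are the $r$-jets of a function $G_2\in C^r$. On $S_0$ we have $|\nabla^2G_2|\le C\eta$
by (E1). Since $S_0$ is compact, there is $\varrho>0$ such that $|\nabla^2G_2|\le2C\eta$ on its
$3\varrho$-neighborhood. The $1$-jets of $G_1$ and $G_2$ agree on $S_0$, so on that neighborhood
$$|G_2-G_1|\le C\eta\varrho^2,\qquad|\nabla(G_2-G_1)|\le C\eta\varrho.$$
A sufficiently fine mollification $G_3$ of $G_1$ satisfies the same estimates, and $|\nabla^2G_3|\le C\eta$.
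Then $G=G_3+\chi_\varrho(G_2-G_3)$ is of class $C^r$, equals $G_2$ near $S_0$, and satisfies
$|\nabla^2G|\le C\eta$. The required function is $\chi_cG$.
\end{proof}

\section{Metric on the filling}
\label{sect:metric}

Fix $r\ge2$ and $\La>r^2$, and choose $a$ with $\La^{-1/2}<a<1/r$. The construction depends on
parameters $\si,\la,\de\in(0,1]$, where $\la\le a/20$. They will be chosen in
sect.~\ref{subsect:gluing}.

Let $Z\sub\R^N$ be a compact set that satisfies (\ref{eq:square_ptolemy}), and let $\rho$ be a metric
on $Z$ such that
\begin{equation}\label{eq:defect}
E_{xy}=2\ln\frac{\rho(x,y)}{|x-y|}\quad\text{satisfies}\quad|E_{xy}|\le\de.
\end{equation}
Our aim is to realize the cross-ratios of $\rho$ when $\de$ is small in terms of $r$ and $\La$ alone.

In this section the constants $C,c$ depend only on $a$ and on the order of the derivatives
involved, while $C_\si,c_\si$ may also depend on $\si$. {\em None of them depends on $N$, $Z$, $\la$ or $\de$.}

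\subsection{Lifts of lines}
\label{subsect:lifts}

For a function $f$ on $\Om$ we denote by $\dot f$, $f^{(k)}$ its derivatives along the flow, and we put
$\bar f(z)=f(\bar z)$. The bar anticommutes with the derivative. We say that $f$ is {\em regular} if
for all $k\ge0$
$$|f^{(k)}|\le C,\qquad|f^{(k)}(z)-f^{(k)}(z')|\le C_\si D(z,z').$$
Regularity is preserved by sums, products, derivatives and the bar. We need three regular
functions.

First, fix an even smooth function $\zeta$ on $\R$ with support in $[-1,1]$ and integral $1$, and put
$E(z)=E_{xy}\zeta(s)$. Since $\rho$ and the Euclidean distance are comparable metrics, we have
$|E_{xy}-E_{x'y'}|\le C(|x-x'|+|y-y'|)/|x-y|$. So Lemma~\ref{lem:lines}(2) gives
\begin{equation}\label{eq:E}
|E^{(k)}|\le C\de,\qquad|E^{(k)}(z)-E^{(k)}(z')|\le C\min\{\de,D(z,z')\}.
\end{equation}

Second, put $u(z)=u(p(z),y)=\int\Phi(t)\Psi(p(z_t))\,dt\in U$, in the notation of
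Lemma~\ref{lem:rays}. This function is continuous and $|u|\le1/a$. It is not regular, but
$$j=\dot u-au=-\int_0^1(\Phi'(t)+a\Phi(t))\Psi(p(z_t))\,dt$$
is regular by Lemma~\ref{lem:lines}(1), because derivatives along the flow fall on a smooth kernel
supported in $[0,1]$.

Third, fix an odd smooth function $\vartheta$ on $\R$ equal to $\pi/2$ on $[1,\infty)$, and put
$$\theta(z)=\big(\cos\vartheta(\si s)\cdot n,\ \sin\vartheta(\si s)\big)\in\R^{N+1}.$$
This is a unit vector with $\bar\theta=-\theta$ and $|\theta^{(k)}|\le C\si^k$. It equals $(0,\pm1)$ for
$\pm s\ge1/\si$. For $|s|\le1/\si+1$, both $s$ and $n$ are $C_\si$-Lipschitz functions of $\nu(z)$. Thus
each $\theta^{(k)}$ is a $C_\si$-Lipschitz function of $\nu(z)$, and $\theta$ is regular by Lemma~\ref{lem:lines}(1).

We regard $\theta$ as a vector in $\R\oplus\R^{N+1}$, orthogonal to $\ee=(1,0)$, and define
$$V=(\R\oplus\R^{N+1})\otimes U,\qquad v=\la\big((\ee+\theta)\otimes u+(\ee-\theta)\otimes\bar u\big):\Om\to V.$$
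Then $\bar v=v$ and $|v|\le2\la/a$. So the point $m(z)=(p(z),v(z))$ lies in the tube
$$\cT=H\times\{w\in V:|w|\le2\la/a\},$$
and $m(\bar z)=m(z)$. The curve $\Ga_{xy}(s)=m(x,y,s)$ is called the {\em lift} of the line $\ga_{xy}$.

\begin{lem}\label{lem:fine_separation}
If $\De=\De(z,z')\le c_\si$, then the distance $\ell$ between $m(z)$ and $m(z')$ satisfies
$\la\De^a\le C_\si\ell$.
\end{lem}

\begin{proof}
The contraction of $v$ with $\ee+\theta$ is $2\la u$. Since $\theta$ is regular and $|v|\le C\la$, we get
$|u(z)-u(z')|\le C\ell/\la+C_\si(\De+\ell)$. The rays from $p$ and $p'$ to $y'$ stay within $|pp'|\le\ell$
of each other, so $|u(p,y')-u(z')|\le C\ell$. Lemma~\ref{lem:rays} now gives
$\rho_p(y,y')^a\le C_\si(\ell/\la+\De)$. The same argument for $\bar z,\bar z'$ bounds $\rho_p(x,x')^a$. Thus
$\De^a\le C_\si(\ell/\la+\De)$, and for small $\De$ the last term is absorbed by the left hand side.
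\end{proof}

Operators on $\R\oplus\R^{N+1}$ act on $V$ through the first factor, with the same norm. Consider the
{\em symmetric} operators
$$A=(a\ee+\dot\theta)\theta^T+\theta(a\ee+\dot\theta)^T,\qquad\Pi=\mathrm{id}-\ee\ee^T-\theta\theta^T,$$
and the vector $J=(\ee+\theta)\otimes j-(\ee-\theta)\otimes\bar j$. They are regular, and $\bar A=-A$,
$\bar J=-J$, $\bar\Pi=\Pi$. The vectors $\ee,\theta,\dot\theta$ are mutually orthogonal, so
$A(\ee\pm\theta)=\pm a(\ee\pm\theta)\pm\dot\theta$. The derivatives of $u$ and $\bar u$ are $au+j$ and
$-a\bar u-\bar j$. Therefore
\begin{equation}\label{eq:ode}
\dot v=Av+\la J,\qquad\Pi v=0.
\end{equation}
Moreover, $A^2=(a\ee+\dot\theta)(a\ee+\dot\theta)^T+(a^2+|\dot\theta|^2)\theta\theta^T$, and hence
\begin{equation}\label{eq:slow}
|A^2+a^2\Pi-a^2\,\mathrm{id}|\le C\si,\qquad|\dot A|\le C\si.
\end{equation}

\subsection{Background metric}
\label{subsect:background}

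Put $\phi(w)=1-a^2|w|^2/2$, and consider
$$W=H\times\{w\in V:\phi(w)>0\},\qquad g_0=\phi^{-2}(g_H+g_V).$$

\begin{lem}\label{lem:background}
$(W,g_0)$ is a Hadamard manifold with sectional curvatures in $[-1,-a^2]$. It contains $H\times\{0\}$
as a totally geodesic copy of $H$.
\end{lem}

\begin{proof}
The metric is complete because $\phi$ is Lipschitz on $W$ and vanishes on its boundary. The
submanifold $H\times\{0\}$ is the fixed point set of the isometry $w\mapsto-w$.

A tangent plane has a basis $X_1,X_2$, orthonormal for $g_H+g_V$, whose $V$-components are orthogonal.
Let $t_1,t_2\in[0,1]$ be their squared norms. The curvature of the product metric on this plane is
$K'=-(1-t_1)(1-t_2)$. The curvature of $g_0$ is
$K=\phi^2K'+\phi\sum_i\nabla^2\phi(X_i,X_i)-|\nabla\phi|^2$, that is,
$$-K=\phi^2(1-t_1)(1-t_2)+a^2\phi(t_1+t_2)+2a^2(1-\phi).$$
This is affine in each $t_i$. Its values at the corners of the square are $\phi^2+2a^2(1-\phi)$,
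$a^2(2-\phi)$ and $2a^2$. All of them lie in $[a^2,1]$.
\end{proof}

\subsection{A metric for one line}
\label{subsect:model}

We define two functions on $\Om\times V$,
$$I_1=\tfrac12\ip{\dot Aw}w+\la\ip{\dot J}w+E,\qquad I_2=|Aw+\la J|^2+a^2|\Pi w|^2.$$
Both are invariant under $z\mapsto\bar z$. For fixed distinct $x,y\in Z$ we turn them into functions
of $(p,w)\in H\times V$ by substituting $z=(x,y,s_{xy}(p))$, and we put
$$g_{xy}=(1+I_1+I_2)\big((1+I_1)g_H+g_V\big).$$
Then $g_{xy}=g_{yx}$. On $\cT$ we have $|I_1|\le C(\la^2+\de)$. We assume that $\la$ and $\de$ are small enough
for $g_{xy}$ to be a Riemannian metric near $\cT$.

\begin{lem}\label{lem:geodesic}
Up to parametrization, $\Ga_{xy}$ is a geodesic of $g_{xy}$. Its speed is $1+E+\dot q$, where
$q=\frac12\ip{Av}v+\la\ip Jv$.
\end{lem}

\begin{proof}
The reflection of $H$ in the line $\ga_{xy}$ preserves $s_{xy}$, and hence $g_{xy}$. So its fixed point set
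$\ga_{xy}\times V$ is totally geodesic, and we can work there, in coordinates $(s,w)$. By
(\ref{eq:ode}), $|\Pi w|^2$ vanishes to second order along $\Ga_{xy}$. Thus along $\Ga_{xy}$ the induced
metric has the same $1$-jet as
$$g'=\mu\big((1+I_1)ds^2+g_V\big),\qquad\mu=1+I_1+|Aw+\la J|^2.$$
Consider the function
$$\tau(s,w)=s+E_{xy}\int_0^s\zeta+\tfrac12\ip{Aw}w+\la\ip Jw.$$
Since $A$ is symmetric, $d\tau=(1+I_1)ds+\ip{Aw+\la J}{dw}$. Therefore the $g'$-gradient of $\tau$ is
$\mu^{-1}(\partial_s+Aw+\la J)$, and it has length $1$. Integral curves of a unit gradient field are
geodesics, with arc length parameter $\tau$. By (\ref{eq:ode}), $\Ga_{xy}$ is a reparametrization of such a
curve, and $d\tau/ds=1+E+\dot q$ along it.
\end{proof}

We write $g_{xy}=g_0+F_{xy}^Hg_H+F_{xy}^Vg_V$, where
$$F_{xy}^V=1+I_1+I_2-\phi^{-2},\qquad F_{xy}^H=F_{xy}^V+I_1(1+I_1+I_2).$$
Let $F_{xy}$ denote either of these two families of functions.

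\begin{lem}\label{lem:estimates}
On $\cT$ we have $|\nabla^kF_{xy}|\le C$ for all $k$, and
\begin{equation}\label{eq:size}
|F_{xy}|\le C(\la^2+\de),\quad|\nabla F_{xy}|\le C(\la+\de),\quad|\nabla^2F_{xy}|\le C(\si+\la+\de).
\end{equation}
If $\De=\De(z,z')\le1/2$, then at the point $m(z)$ we have, for all $k\ge0$,
\begin{equation}\label{eq:difference}
|\nabla^k(F_{xy}-F_{x'y'})|\le C_\si\big(\la^{\max\{2-k,0\}}\De+\min\{\de,\De\}\big).
\end{equation}
\end{lem}

\begin{proof}
Each of the functions $I_1$ and $I_2-a^2|w|^2$ has the form
\begin{equation}\label{eq:form}
\ip{B_0w}w+\la\ip{B_1}w+\la^2B_2+B_3,
\end{equation}
where $B_0,B_1,B_2$ are regular, $|B_0|\le C\si$ by (\ref{eq:slow}), and $B_3$ is $E$ or $0$. By the chain
rule, a derivative of order $k$ of the first three summands is a sum of products of three factors:
a coefficient $B_i^{(l)}$, a monomial in $(\la,w)$ of degree at least $2-k$, and a product of derivatives
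of $s_{xy}$. On $\cT$ we have $|w|\le C\la$, and the derivatives of $s_{xy}$ are bounded by
Lemma~\ref{lem:lines}(4). For $k=2$ the only term of degree zero is $2B_0$. Together with (\ref{eq:E}),
this gives the first group of estimates for the functions (\ref{eq:form}).

For the pair $x',y'$, the coefficients at $m(z)$ are evaluated at $z''=(x',y',s_{x'y'}(p))$ instead of
$z$. By Lemma~\ref{lem:lines}(3), $D(z,z'')\le3\De$. So the first factor of each product changes by at
most $C_\si\De$. The second one does not change, and the third one changes by at most $C\De$ by
Lemma~\ref{lem:lines}(4). By (\ref{eq:E}), the terms that come from $B_3$ change by at most
$C\min\{\de,\De\}$. This gives (\ref{eq:difference}) for the functions (\ref{eq:form}).

The function $\phi^{-2}-1-a^2|w|^2$ does not depend on $x,y$ and vanishes to fourth order at $w=0$.
Hence all the estimates hold for $F_{xy}^V$. They pass to $F_{xy}^H$ by the Leibniz rule.
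\end{proof}

\subsection{A metric for all lines}
\label{subsect:gluing}

\begin{pro}\label{pro:metric}
There are $\si,\la,\de>0$, depending only on $r$ and $\La$, with the following property. For any $N$
and any $Z,\rho$ satisfying (\ref{eq:square_ptolemy}) and (\ref{eq:defect}), there is a complete $C^r$ metric
$g$ on $W$ such that
\begin{itemize}
\item[(1)] $g$ has the same $1$-jet as $g_{xy}$ along $\Ga_{xy}$ for all distinct $x,y\in Z$;
\item[(2)] $g$ is bi-Lipschitz to $g_0$, and $g=g_0$ outside the $1/2$-neighborhood of $m(\Om)$;
\item[(3)] the sectional curvatures of $g$ lie in $[\La\ka_0,\ka_0]$ for some $\ka_0=\ka_0(r,\La)<0$.
\end{itemize}
\end{pro}

\begin{proof}
Let $\eta>0$. We choose parameters in the order $\si$, $\De_0$, $\la$, $\de$ so that Lemma~\ref{lem:extension}
applies to $S=m(\Om)$ and the functions $F_{m(z)}=F_{xy}$.

By (\ref{eq:size}), we can fix $\si$ such that (E1) holds for all sufficiently small $\la$ and $\de$. Let
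$0<\De_0\le1/2$ be small enough for Lemma~\ref{lem:fine_separation} to apply whenever $\De\le\De_0$. We
shall take $\de\le\De_0^2/8$. Consider two points $m(z),m(z')$ at distance $\ell$. We may assume that
$\De=\De(z,z')\le1$. Put $\ep_k=|\nabla^k(F_{xy}-F_{x'y'})(m(z))|$.

{\em Case $\De\le\De_0$.} Then $\la\De^a\le C_\si\ell$. We use (\ref{eq:difference}) and the inequality
$\min\{\de,\De\}\le\de^{1-t}\De^t$, with $t=2a$ and $t=a$, to obtain
\begin{equation}\label{eq:fine}
\ep_0\le C_\si\big(\De_0^{1-2a}+\de^{1-2a}\la^{-2}\big)\ell^2,\qquad
\ep_1\le C_\si\big(\De_0^{1-a}+\de^{1-a}\la^{-1}\big)\ell.
\end{equation}
Moreover, $\ep_k\le C_\si\De\le C_\si(\ell/\la)^{1/a}$ for all $k$.

{\em Case $\De>\De_0$.} Then $\ell\ge|pp'|\ge\De_0/2$ by Lemma~\ref{lem:coarse_separation}, and
(\ref{eq:size}) gives
\begin{equation}\label{eq:coarse}
\ep_0\le C(\la^2+\de)\De_0^{-2}\ell^2,\qquad\ep_1\le C(\la+\de)\De_0^{-1}\ell.
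\end{equation}
Moreover, $\ep_k\le C\le C(2\ell/\De_0)^{1/a}$ for all $k$.

In particular, $\ell=0$ implies $\De=0$. So each point of $S$ lies on only one lift, and $F_m$ is well
defined. Since $a<1/2$, we can fix $\De_0$ such that the terms with $\De_0$ contribute at most $\eta/2$ to
the coefficients in (\ref{eq:fine}). Next we fix $\la$ such that the terms with $\la$ contribute at most
$\eta/2$ to the coefficients in (\ref{eq:coarse}). Finally we fix $\de$ such that all the remaining terms
contribute at most $\eta/2$. This gives (E2). Condition (E3) holds with $t=1/a>r$. The sets $S_i$ are
compact, because $m$ is continuous and the set of $z\in\Om$ for which the height of $p(z)$ lies in
$[e^{i-1},e^{i+1}]$ is compact.

Let $F^H,F^V\in C^r$ be the functions given by Lemma~\ref{lem:extension} for the two families. We put
$$g=g_0+F^Hg_H+F^Vg_V.$$
Then (1) holds. The functions $F^H,F^V$ are supported where $|w|\le3/5$, and there $\phi\ge9/10$. So (2)
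holds for small $\eta$, and $g$ is complete.

The tensors $g_H$ and $g_V$ are parallel for the product connection $\nabla$. Hence
$|\nabla^k(g-g_0)|\le C\eta$ for $k\le2$. A sectional curvature of $g$ is expressed through $g$, $\nabla^2g$, the
curvature tensor of $\nabla$, and the difference $Q$ of the two connections, which is determined by
$$2g(Q(X_1,X_2),X_3)=\nabla_{X_1}g(X_2,X_3)+\nabla_{X_2}g(X_1,X_3)-\nabla_{X_3}g(X_1,X_2).$$
This expression involves no traces. Therefore the sectional curvatures of $g$ and $g_0$ differ by at
most $C\eta$, with $C$ independent of the dimension. Since $\La a^2>1$, Lemma~\ref{lem:background} gives (3)
for a sufficiently small $\eta=\eta(r,\La)$.
\end{proof}

\subsection{M\"obius structure at infinity}
\label{subsect:infinity}

Let $g$ be as in Proposition~\ref{pro:metric}, and let $Y$ be the closed $2$-neighborhood of
$Y_Z\times\{0\}$ in $(W,g_0)$.

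\begin{pro}\label{pro:boundary}
$Y$ is a closed convex domain in $(W,g)$ with $\di Y=Z$, and it induces on $Z$ the M\"obius
structure of $\rho$.
\end{pro}

\begin{proof}
The set $Y$ is $g_0$-convex, being a neighborhood of a convex set. By
Proposition~\ref{pro:metric}(2), $g=g_0$ near its boundary. Thus $Y$ is a closed, connected and locally
convex subset of the Hadamard manifold $(W,g)$, and so it is convex \cite[II.4.14]{BH99}. The inclusion
$Y_Z\times\{0\}\to(Y,g)$ is a quasi-isometry, which identifies $\di Y$ with $Z$.

The geodesic equation involves only the $1$-jet of the metric. So by Lemma~\ref{lem:geodesic}, each
lift $\Ga_{xy}\sub Y$ is a $g$-geodesic with speed $1+E+\dot q$. It is minimizing since $(W,g)$ is a Hadamard
manifold. Its ends are $x$ and $y$, because it stays at bounded distance from $\ga_{xy}\times\{0\}$.

For small $h$, let $z_{xy}^h=(x,y,s)$ be the element with $s>0$ for which $p(z_{xy}^h)$ has height $h$. As
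$h\to0$, we have $s=\ln(|x-y|/h)+o(1)$. For each fixed $t$, the point $p((z_{xy}^h)_t)$ is at distance
$o(1)$ from $(y,he^{-t})$. For small $h$ we have $\theta=(0,1)$ and $\dot\theta=0$ at $z_{xy}^h$. By dominated
convergence, the values of $u$, $\bar u$, $j$, $\bar j$ at $z_{xy}^h$ are independent of $x$ up to $o(1)$. Hence there
are points $m_y^h\in Y$ and numbers $q_h(y)$ such that, for every fixed $x\neq y$, the point
$m(z_{xy}^h)$ is at distance $o(1)$ from $m_y^h$ and $q(z_{xy}^h)=q_h(y)+o(1)$.

The points $m(z_{yx}^h)$ and $m(z_{xy}^h)$ are $\Ga_{xy}(-s)$ and $\Ga_{xy}(s)$. We integrate the speed between
them and use that $\bar q=-q$. This gives
\begin{align*}
|m_x^hm_y^h|_g&=2\ln(|x-y|/h)+E_{xy}+q_h(x)+q_h(y)+o(1)\\
&=2\ln\rho(x,y)+(q_h(x)-\ln h)+(q_h(y)-\ln h)+o(1),
\end{align*}
which is (\ref{eq:criterion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A domain as in (c) is a proper $\CAT(\ka)$ space, and it has bounded growth by volume comparison.
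So (c) implies (b). By the results of Bourdon and of Bonk and Schramm recalled in
sect.~\ref{subsect:basics}, (b) implies (a).

Assume (a), and take $\de=\de(r,\La)$ from Proposition~\ref{pro:metric}. We apply
Lemma~\ref{lem:snowflake} to $(X,d^t)$ with $\de/8$ in place of $\de$, and identify $X$ with
$Z=f(X)\sub\R^N$. The metric $\rho=d^{t\ep}$ satisfies (\ref{eq:defect}). Since $\ep\le1/4$, the function $\rho^4$
is a metric, so $\rho^2$ is ptolemaic. This gives (\ref{eq:square_ptolemy}). By
Propositions~\ref{pro:metric} and \ref{pro:boundary}, the M\"obius structure of $\rho$ is induced by a closed
convex domain in $(W,g)$. After multiplying all distances by $1/(t\ep)$, this domain induces $M$, and
the curvatures lie in $[\La\ka,\ka]$ with $\ka=t^2\ep^2\ka_0$. The numbers $\ep$, $N$ and $\dim U$ depend only on
$r$, $\La$ and the doubling constant.
\end{proof}

\begin{rem}\label{rem:equivariance}
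Suppose that the action of a nonelementary hyperbolic group on its boundary extends to an
isometric action on a proper $\CAT(\ka)$ filling. The action on distinct triples is proper and
cocompact. So the extension is proper and has quasiconvex orbits with full limit set, and hence
it is cocompact. According to the preprint \cite{OAI26}, there is a hyperbolic group with no proper
cocompact action on a proper $\CAT(0)$ space. Its boundary has the fillings of Theorem~\ref{thm:main},
but none of them is equivariant.
\end{rem}

\section{Fillings without the doubling condition}
\label{sect:hilbert}

In infinite dimension snowflakes can be embedded isometrically. The lines are then separated well
enough in $H$ itself, and a conformal change suffices. We use the following special case of a
theorem of Lytchak and Stadler \cite{LSt20}. There is $\eta_0>0$ such that, if $Y$ is $\CAT(-1)$ and
$F:Y\to[-\eta_0,\eta_0]$ is Lipschitz with $F''\ge-\eta_0$ along unit speed geodesics, then $Y$ with the length
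element $e^Fds$ is $\CAT(-1/2)$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $d_1=d^t$, and let $d_0$ be a metric that is bi-Lipschitz to $d_1$ and is induced from a Hilbert space.
Let $0<\be\le1/2$ be small. The constants below depend only on the bi-Lipschitz constant. By
Schoenberg's theorem \cite{Sch38}, we can identify $X$ with a compact subset $Z$ of a Hilbert space so
that $|x-y|=d_0(x,y)^\be$. Let $H$ be the upper half-space over that Hilbert space. The function
$|x-y|^2=d_0(x,y)^{2\be}$ is a ptolemaic metric on $Z$. So Lemma~\ref{lem:coarse_separation} applies with $\de=0$:
\begin{equation}\label{eq:hilbert_separation}
\De\le\sqrt2\,|pp'|\quad\text{whenever }\De\le1.
\end{equation}
In particular, distinct lines are disjoint. Put $E_{xy}=2\be\ln(d_1(x,y)/d_0(x,y))$. Then $|E_{xy}|\le C\be$, and
\begin{align*}
|E_{xy}-E_{x'y'}|&\le C\be\min\Big\{1,\frac{d_0(x,x')+d_0(y,y')}{d_0(x,y)}\Big\}\\
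&\le C\be\,\frac{|x-x'|^2+|y-y'|^2}{|x-y|^2}.
\end{align*}
With $\zeta$ as in sect.~\ref{subsect:lifts}, consider the functions $F_{xy}=\ln(1+E_{xy}\,\zeta\circ s_{xy})$ on $H$.
They satisfy (E1) with $\eta=C\be$, where $V=\{0\}$ and $S=p(\Om)$.

We check (E2). By (\ref{eq:hilbert_separation}), it suffices to show that
$|\nabla^k(F_{xy}-F_{x'y'})(p)|\le C\be\De^{2-k}$ for $k=0,1$. We may assume that $\De$ is small. Apply
Lemma~\ref{lem:lines}(2) to $z$ and the element $z''$ of Lemma~\ref{lem:lines}(3). Either both functions
vanish near $p$, or $|s|\le2$ and $|x-x'|+|y-y'|\le C\De|x-y|$. In the second case
$|E_{xy}-E_{x'y'}|\le C\be\De^2$. Write $p=((1-\tau)x+\tau y,h)$. Then $h^2=\tau(1-\tau)|x-y|^2$, and so
$$|p-\xi|^2=(1-\tau)|x-\xi|^2+\tau|y-\xi|^2\quad\text{for all }\xi\in Z.$$
Since the squared distance is a metric on $Z$, we obtain $\big||p-x'|^2-|p-x|^2\big|\le|x-x'|^2$, and
similarly for $y,y'$. Hence $|s_{xy}(p)-s_{x'y'}(p)|\le C\De^2$. Together with Lemma~\ref{lem:lines}(4), this
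proves (E2).

Let $F$ be given by the first part of Lemma~\ref{lem:extension}, so that $\|F\|_2\le C\be$. Let $Y$ be $Y_Z$
with the length element $e^Fds$. For small $\be$ it is a proper $\CAT(-1/2)$ space with $\di Y=Z$.

Let $q\in Y$, let $q_0$ be its nearest point on $\ga_{xy}$ in $H$, and put $l=|qq_0|$. The vector
$\nabla F(q_0)=\nabla F_{xy}(q_0)$ is tangent to $\ga_{xy}$. So for small $\be$
$$F(q)\ge F(q_0)-C\be\min\{l^2,1\}\ge F(q_0)-\ln\cosh l.$$
The differential of the projection $q\mapsto q_0$ has norm $1/\cosh l$ in $H$. Thus the projection does not
increase lengths in $Y$, and $\ga_{xy}$ is a minimizing geodesic of $Y$, with speed $1+E_{xy}\zeta(s)$. The
distance in $Y$ between its two points of height $h$ is $2\ln d_1(x,y)^\be-2\ln h+o(1)$. In $H$ these points
are at distance $o(1)$ from $(x,h)$ and $(y,h)$. By (\ref{eq:criterion}), $Y$ induces the M\"obius structure of
$d^{t\be}$. It remains to rescale $Y$.
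\end{proof}

\begin{rem}\label{rem:nagata}
A space of finite Nagata dimension has a snowflake that admits a bi-Lipschitz embedding into a
finite product of trees \cite{LS05}, and the square root of a tree metric embeds isometrically into a
Hilbert space. So Theorem~\ref{thm:hilbert} applies to all compact spaces of finite Nagata dimension.

Consider a ptolemaic monotone structure on the circle in the sense of \cite{Bu18}. In a metric of the
structure with an infinitely remote point $\om$, the distance between the ends of a segment of
$S^1\sm\{\om\}$ increases with the segment. Cut this line into consecutive segments whose ends are at
distance $\varrho$. They have diameter $\varrho$, and any two with indices of the same parity are at least $\varrho$
apart. So the line has Nagata dimension at most $1$. On a closed arc that misses $\om$, this metric is
bi-Lipschitz to a bounded metric of the structure. The circle is a union of two such arcs, for
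different points $\om$, and so its Nagata dimension is also at most $1$, see \cite{LS05}.
\end{rem}

\begin{rem}\label{rem:necessary}
Let $(X,d)$ be a compact metric space that contains a rescaled copy of every finite metric space
$(P,d_P)$ with integer distances. Its M\"obius structure is not induced by any $\CAT(\ka)$ space $Y$, $\ka<0$.

Indeed, otherwise $e^{-(x|y)_o}=\la(x)\la(y)d(x,y)$. Computing $\la(x)$ from two suitable points out of
three fixed ones, we see that $\la$ and $1/\la$ are bounded. If a copy of $P$ is scaled by a small $\varrho$, send
each of its points $x$ to the point at distance $\ln(1/\varrho)$ from $o$ on the ray $ox$. Distinct points go to
points at distance $2\ln d_P+O(1)$, uniformly in $P$. Hence every metric space embeds coarsely into an
ultrapower of $Y$. But Eskenazis, Mendel and Naor \cite{EMN19} proved that some metric spaces do not embed
coarsely into any $\CAT(0)$ space.
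\end{rem}

\section{Canonical filling of the circle}
\label{sect:circle}

Following \cite{Bu19a}, we call a M\"obius structure $M$ on $X=S^1$ {\em strictly monotone} with constant
$0<\al<1$ if it is ptolemaic, defines the usual topology of the circle, and satisfies
\begin{equation}\label{eq:monotone}
|xy|\cdot|x'y'|\ge|xy'|\cdot|x'y|+\al|xx'|\cdot|yy'|
\end{equation}
whenever the pairs $(x,y)$ and $(x',y')$ separate each other. Fix $\om\in X$, and let $|xy|$ be a
semi-metric of $M$ with the infinitely remote point $\om$. It is a continuous metric on the ordered line
$X_\om=X\sm\{\om\}$, and $|xy|\to\infty$ as $y\to\om$. By (\ref{eq:monotone}) with one point equal to $\om$, the distance
between the ends of a segment increases with the segment.

The inequality below is known as the Kalmanson condition. Its relation to $\ell^1$-embeddings is
classical, see \cite{CF98}. We show that it follows from strict monotonicity after snowflaking.

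\begin{lem}\label{lem:kalmanson}
For $x<x'\le y<y'$ in $X_\om$ we have
$|xy|^\al+|x'y'|^\al\ge|xy'|^\al+|x'y|^\al$.
\end{lem}

\begin{proof}
For $x'=y$ this is the triangle inequality. Let $x'<y$. It suffices to prove the inequality for every
exponent $0<\be<\al$. The difference of its two sides is additive under subdivisions of the segments $xx'$
and $yy'$. So we may assume that $|xx'|$ and $|yy'|$ are as small as we wish compared with $|x'y|$. We
normalize the metric so that $|x'y|=1$, and write $|xy|=1+b$, $|x'y'|=1+c$. Then $0\le b\le|xx'|$ and
$0\le c\le|yy'|$. By (\ref{eq:monotone}), $|xy'|\le1+b+c+(1-\al)bc$. Thus the difference is at least
$$G(b,c)=(1+b)^\be+(1+c)^\be-1-\big(1+b+c+(1-\al)bc\big)^\be.$$
This function vanishes on both axes, and $\partial_b\partial_cG(0,0)=\be(\al-\be)>0$. Hence $G\ge0$ for small $b,c\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
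Let $x_1<\dots<x_n$ be points of $X_\om$. Put $\de_{i,j}=|x_ix_j|^\al$ and
$$G_{kl}=\de_{k+1,l}+\de_{k,l+1}-\de_{k,l}-\de_{k+1,l+1},\qquad1\le k,l<n.$$
By Lemma~\ref{lem:kalmanson}, $G_{kl}\le0$ for $k\neq l$. By monotonicity, the row sums
$$\sum_lG_{kl}=(\de_{k,n}-\de_{k+1,n})+(\de_{k+1,1}-\de_{k,1})$$
are nonnegative. So the symmetric matrix $(G_{kl})$ is diagonally dominant, and hence positive
semidefinite. If $\sum c_i=0$ and $t_k=c_1+\dots+c_k$, then summation by parts gives
$\sum c_ic_j\de_{i,j}=-\sum G_{kl}t_kt_l\le0$. By Schoenberg's criterion \cite{Sch38}, $X_\om$ with the metric
$|xy|^{\al/2}$ embeds isometrically into a Hilbert space.

Let $H$ be the upper half-space over that Hilbert space. Sending $\om$ to $\infty$, we obtain a continuous
embedding $X\to\di H$, under which the cross-ratios of $M$ are raised to the power $\al/2$. As in
sect.~\ref{subsect:halfspace}, the closed convex hull $Y$ of the image is proper and $\di Y=X$. After
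multiplying distances by $2/\al$, the curvature of $H$ becomes $-\al^2/4$, and $Y$ induces $M$.

The extension of automorphisms is a standard kernel argument, cf.\ \cite{DS26}, \cite{RS26}. In the
hyperboloid model, represent each $x\in X$ by a future directed isotropic vector $\hat x$. The Lorentz
products $-\ip{\hat x}{\hat y}$ form the $\al$th power of a finite semi-metric of $M$. So for a M\"obius automorphism
$f$ there are $\la(x)>0$ such that the map $\hat x\mapsto\la(x)\widehat{f(x)}$ preserves all Lorentz products.
Applied to positive linear combinations, it defines an isometry of the convex hull of $X$, which extends
to $Y$. Finally, an isometry of $Y$ that fixes $X$ pointwise fixes every line with ends in $X$ pointwise,
because it fixes the projection of a third point to that line. Its fixed point set is closed and
convex, and therefore equals $Y$. This proves uniqueness.
\end{proof}

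\begin{thebibliography}{AGM18}

\bibitem[As83]{As83} P.~Assouad, Plongements lipschitziens dans $\R^n$, Bull. Soc. Math. France 111
(1983), 429--448.

\bibitem[AGM18]{AGM18} D.~Azagra, E.~Le~Gruyer, C.~Mudarra, Explicit formulas for $C^{1,1}$ and
$C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces, arXiv:1706.02235.

\bibitem[BeS17]{BeS17} J.~Beyrer, V.~Schroeder, Trees and ultrametric M\"obius structures, $p$-Adic
Numbers Ultrametric Anal. Appl. 9 (2017).

\bibitem[Bi21]{Bi21} K.~Biswas, Quasi-metric antipodal spaces and maximal Gromov hyperbolic spaces,
arXiv:2109.03725.

\bibitem[BoS00]{BoS00} M.~Bonk, O.~Schramm, Embeddings of Gromov hyperbolic spaces, Geom. Funct.
Anal. 10 (2000), 266--306.

\bibitem[Bo95]{Bo95} M.~Bourdon, Structure conforme au bord et flot g\'eod\'esique d'un
$\CAT(-1)$-espace, Enseign. Math. 41 (1995), 63--102.

\bibitem[BH99]{BH99} M.~Bridson, A.~Haefliger, Metric spaces of non-positive curvature, Springer, 1999.

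\bibitem[Bu18]{Bu18} S.~Buyalo, On the inverse problem of M\"obius geometry on the circle,
arXiv:1810.03133.

\bibitem[Bu19a]{Bu19a} S.~Buyalo, SRA-free condition by Zolotov for self-contracted curves and
nondegeneracy of zz-distance for M\"obius structures on the circle, arXiv:1906.09966.

\bibitem[Bu19b]{Bu19b} S.~Buyalo, Inverse problem for M\"obius geometry on the circle, arXiv:1907.12291.

\bibitem[BS14]{BS14} S.~Buyalo, V.~Schroeder, M\"obius characterization of the boundary at infinity
of rank one symmetric spaces, arXiv:1211.3237.

\bibitem[CF98]{CF98} V.~Chepoi, B.~Fichet, A note on circular decomposable metrics, Geom. Dedicata 69
(1998), 237--240.

\bibitem[DS26]{DS26} B.~Duchesne, C.-L.~Simon, The variety of group actions on all algebraic real
hyperbolic spaces, arXiv:2603.03863.

\bibitem[EMN19]{EMN19} A.~Eskenazis, M.~Mendel, A.~Naor, Nonpositive curvature is not coarsely
universal, Invent. Math. 217 (2019), 833--886.

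\bibitem[FS11]{FS11} T.~Foertsch, V.~Schroeder, Hyperbolicity, $\CAT(-1)$-spaces and the Ptolemy
inequality, Math. Ann. 350 (2011), 339--356.

\bibitem[Ka81]{Ka81} J.-P.~Kahane, H\'elices et quasi-h\'elices, in: Mathematical analysis and
applications, Part B, Academic Press, 1981.

\bibitem[LS05]{LS05} U.~Lang, T.~Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and
Lipschitz extensions, Int. Math. Res. Not. 2005, no.~58, 3625--3655.

\bibitem[LRW18]{LRW18} E.~Le~Donne, T.~Rajala, E.~Walsberg, Isometric embeddings of snowflakes into
finite-dimensional Banach spaces, arXiv:1609.03377.

\bibitem[LSt20]{LSt20} A.~Lytchak, S.~Stadler, Improvements of upper curvature bounds, Trans. Amer.
Math. Soc. 373 (2020), 7153--7166.

\bibitem[MS12]{MS12} R.~Miao, V.~Schroeder, Hyperbolic spaces and Ptolemy M\"obius structures,
preprint, 2012.

\bibitem[N\v S16]{NS16} B.~Nica, J.~\v Spakula, Strong hyperbolicity, Groups Geom. Dyn. 10 (2016),
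951--964.

\bibitem[OAI26]{OAI26} OpenAI, A hyperbolic group with no geometric $\CAT(0)$ action, preprint, 2026,
github.com/openai/math.

\bibitem[RS26]{RS26} G.~E.~Ruiz Stolowicz, Kernel method for M\"obius transformations and hyperbolic
representations of groups, arXiv:2607.14873.

\bibitem[Sch38]{Sch38} I.~J.~Schoenberg, Metric spaces and positive definite functions, Trans. Amer.
Math. Soc. 44 (1938), 522--536.

\bibitem[We73]{We73} J.~C.~Wells, Differentiable functions on Banach spaces with Lipschitz
derivatives, J. Differential Geom. 8 (1973), 135--152.

\bibitem[Wh34]{Wh34} H.~Whitney, Analytic extensions of differentiable functions defined in closed
sets, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}

\end{document}
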